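\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\Ade}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\mfp}{\mathfrak p}
\newcommand{\mfl}{\mathfrak l}

\begin{document}

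\title{Quillen's freeness conjecture for $S$-arithmetic groups fails in rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for $\ell=11$, for every prime $\ell\geq 17$, and for all $n\geq 2$, the mod $\ell$ cohomology of $\GL_n(\ZZ[\zeta_\ell,1/\ell])$ is not free over the ring of Chern classes. Together with rank bounds at the other primes, this decides Quillen's conjecture for these rings for all but finitely many pairs $(\ell,n)$. After inverting further primes we obtain counterexamples of rank two for every $\ell$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\ell$ be a prime, $K\subset\CC$ a number field containing a primitive $\ell$-th root of unity $\zeta_\ell$, and $\Lambda\subset K$ a ring of $S$-integers in which $\ell$ is invertible. The Chern classes of the standard representation make $H^*(\GL_n(\Lambda);\FF_\ell)$ a module over $\FF_\ell[c_1,\ldots,c_n]$. Quillen conjectured in 1971 that this module is free \cite[Conjecture 14.7]{Quillen}.

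Most work concerns the smallest admissible ring $\ZZ[\zeta_\ell,1/\ell]$. There the conjecture is true for $n=1$, for $\ell=2$ and $n\leq 3$ \cite{Mitchell,Henn}, and for $\ell=3$ and $n=2$ \cite{Anton}. It is false for $\ell=2$ and $n\geq 32$ \cite{Dwyer}, a bound lowered to $14$ in the announcement \cite{HL}, and for $\ell=3$ and $n\geq 27$ \cite{Anton}. The arguments of Dwyer and Anton need finite $\ell$-subgroups that are not diagonalizable over $K$, and these exist only for $n\geq \ell$. In rank two the evidence has been positive: see \cite{Anton2} for $\ell=5$ in degree two, and \cite{RW} for $\SL_2$ above the virtual cohomological dimension. As far as we know, no counterexample of rank two over a number field has been given.\footnote{The analogous statement for function fields is known to fail in rank three, see \cite{Wendt}.} Our result is the following.

\begin{thm*}
Let $K$ be a solvable Galois extension of $\QQ$ containing $\zeta_\ell$, for instance $K=\QQ(\zeta_\ell)$. The module $H^*(\GL_n(\Lambda);\FF_\ell)$ is not free over $\FF_\ell[c_1,\ldots,c_n]$ in each of the following cases:
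\begin{enumerate}
\item $\ell=11$ or $\ell\geq 17$, $\Lambda=\OO_K[1/\ell]$, and $n\geq 2$.
\item $\ell$ is arbitrary, $\Lambda=\OO_K[1/N]$ for any $N$ in a certain infinite set of squarefree multiples of $\ell$, and $n\geq 2$.
\item $\ell=3,5,7,13$, $\Lambda=\ZZ[\zeta_\ell,1/\ell]$, and $n\geq 18,10,7,3$ respectively.
\end{enumerate}
\end{thm*}

For the rings $\ZZ[\zeta_\ell,1/\ell]$ with $\ell$ odd this leaves 29 pairs $(\ell,n)$, listed in Remark \ref{rem:open}, which we do not decide.

Quillen's conjecture says that a certain action of $\U(n)$ is equivariantly formal. We test it by the method with which Goertsches \cite{Go} proved equivariant formality of isotropy actions on symmetric spaces: one shows that the components of the fixed point set of a torus are themselves tori, counts them, and compares the result with the total Betti number of the space. In Section \ref{sec:fixed} we make this count for the diagonal $\ell$-torus, and in Section \ref{sec:reduction} we use it to reduce to small rank. Here the comparison comes out the other way, because cusp forms produce cohomology for which the fixed point set has no room. Parts (1) and (2) follow by letting Hecke operators act on the fixed point set (Sections \ref{sec:hecke}--\ref{sec:every}). The four primes of part (3) are treated individually by counting dimensions (Section \ref{sec:small}).

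\section{$S$-arithmetic groups}

Throughout, $S$ is a finite set of places of $K$ containing the infinite places and those above $\ell$. We write $\Lambda$ for the ring of $S$-integers, $h$ for the order of $\Pic\Lambda$, $r=|S|-1$ for the rank of $\Lambda^\times$, and $\Gamma_n=\GL_n(\Lambda)$. Cohomology has coefficients in $\FF_\ell$ unless others are indicated, and $b(Y)=\dim H^*(Y;\CC)$.

The group $\Gamma_n$ is discrete in $\prod_{v\in S}\GL_n(K_v)$. It therefore acts properly on the product $X$ of the symmetric spaces and extended Bruhat--Tits buildings of the factors. This is a finite-dimensional CAT(0) space, so every finite subgroup has a contractible fixed point set. By \cite{BS} the integral cohomology of $\Gamma_n$ is finitely generated in each degree. The same holds for the automorphism group of any finitely generated projective $\Lambda$-module.

Let $\mfp=\varpi\Lambda$ be a nonzero principal prime ideal. The submodules $Q\subset\Lambda^m$ with $\Lambda^m/Q\cong\Lambda/\mfp$ are free, and $\Gamma_m$ permutes them transitively. The stabilizer $\Gamma_Q$ of one of them acts on it, which after a choice of basis gives a homomorphism $j_Q:\Gamma_Q\to\Gamma_m$. The Hecke operator $T_\mfp$ on the cohomology of $\Gamma_m$, with any trivial coefficients, is $j_Q^*$ followed by the transfer from $\Gamma_Q$ to $\Gamma_m$.

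Now let $F$ be any number field, and $S$ a finite set of its places containing the infinite places and at least one finite place. For $m\geq 2$, we call a cuspidal automorphic representation $\pi$ of $\PGL_m(\Ade_F)$ \emph{$S$-Steinberg} if
\begin{itemize}
\item $\pi_v$ is unramified for $v\notin S$,
\item $\pi_v$ is the (untwisted) Steinberg representation for all finite $v\in S$, and
\item for infinite $v$, the Langlands parameter of $\pi_v$ restricts on $\CC^\times$ to the sum of the characters $(z/\bar z)^{j}$, $j=\frac{m-1}2,\frac{m-3}{2},\ldots,\frac{1-m}2$.
\end{itemize}
For example, a newform $f$ of weight two on $\Gamma_0(N)$, with $N>1$ squarefree and $a_p(f)=1$ for all $p\mid N$, generates an $S$-Steinberg representation over $\QQ$, where $S$ consists of $\infty$ and the primes dividing $N$.

\begin{lem}\label{lem:bc}
A cuspidal representation $\pi$ with a local component $\pi_v$ that is a twist of the Steinberg representation is not isomorphic to $\pi\otimes\chi$ for any nontrivial Hecke character $\chi$. The base change of an $S$-Steinberg representation to a solvable Galois extension is $S'$-Steinberg, where $S'$ is the set of places above $S$.
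\end{lem}
\begin{proof}
Suppose $\pi\cong\pi\otimes\chi$. We may assume that $\chi$ has prime order. Then $\pi$ is automorphically induced from the cyclic extension defined by $\chi$ \cite[Chapter 3, Theorem 4.2]{AC}. Since $\pi_v\cong\pi_v\otimes\chi_v$ forces $\chi_v=1$, the place $v$ splits in this extension. Thus $\pi_v$ is induced from a proper parabolic subgroup, a contradiction.

By the same theorem, the base change to a cyclic extension of prime degree is therefore cuspidal. Local base change restricts Langlands parameters, so the three conditions are preserved. Now iterate.
\end{proof}

\begin{prop}\label{prop:cusp}
Let $\pi$ be an $S$-Steinberg representation of $\PGL_m(\Ade_K)$.
\begin{enumerate}
\item If $m=2$, then for every principal prime $\mfp$ of $\Lambda$ the Hecke eigenvalue $a_\mfp(\pi)$ is an eigenvalue of $T_\mfp$ on $H^*(\Gamma_2;\CC)$.
\item If $K$ is totally imaginary of degree $2s$, then $b(\Gamma_m)\geq 2^r(1+2^{(m-1)s})$.
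\end{enumerate}
\end{prop}
\begin{proof}
Put $G=\PGL_m$, $G_S=\prod_{v\in S}G(K_v)$ and $U=\prod_{v\notin S}G(\OO_v)$. By strong approximation, the determinant identifies the set of $G(K)$-orbits on $G(\Ade_K^S)/U$ with $C=\Pic\Lambda/m\Pic\Lambda$. Let $\Delta_c$, $c\in C$, be the corresponding stabilizers, with $\Delta_0=G(\Lambda)$.

Cuspidal cohomology injects into the cohomology of $S$-arithmetic groups \cite[Part I]{BLS}. That is, $\bigoplus_c H^*(\Delta_c;\CC)$ contains the direct sum of the spaces
\[
V_{\sigma}=H^*_d(G_S;\sigma_S)\otimes(\sigma^S)^U,
\]
compatibly with the Hecke operators outside $S$. Here $\sigma$ runs through the cuspidal representations of $G(\Ade_K)$, and $H_d^*$ is the differentiable cohomology of the smooth vectors.

By the K\"unneth formula, $V_\pi$ is a tensor product of local cohomology groups. At a finite place of $S$ this group is one-dimensional and lies in degree $m-1$ \cite{Casselman}. At a complex place it has total dimension $2^{m-1}$, and at a real place, for $m=2$, it has dimension one; see \cite[III.5]{BW} and \cite[Lemme 3.14]{Clozel}. So in both parts $V_\pi$ is nonzero and lies in positive degrees. In part (2) its dimension is $2^{(m-1)s}$.

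Multiplication by a character $\chi$ of $C$ maps $V_\pi$ to $V_{\pi\otimes\chi}$, and these summands are distinct by Lemma \ref{lem:bc}. The projection to $H^*(\Delta_0;\CC)$ is the average of these multiplications, so it is injective on $V_\pi$. It commutes with $T_\mfp$ when $\mfp$ is principal.

Finally, $\Gamma_m/\Lambda^\times$ has finite index in $\Delta_0$. Because of the determinant, $H^*(\Gamma_m;\CC)$ surjects onto the cohomology of the center $\Lambda^\times$. By the Leray--Hirsch theorem it therefore contains $H^*(\Lambda^\times;\CC)\otimes H^*(\Delta_0;\CC)$. Pullback from $\Delta_0$ commutes with $T_\mfp$, which gives (1). Taking $H^0(\Delta_0;\CC)$ into account as well, we get (2).
\end{proof}

\section{Equivariant formality}

We use the following form of Smith theory and Borel's localization theorem; see \cite[Section 4]{Quillen} and \cite[Section 3.10]{AP}. All spaces to which we apply it, as well as their fixed point sets, are locally contractible, so that sheaf and singular cohomology agree.

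\begin{prop}\label{prop:smith}
Let a finite $\ell$-group $P$ act on a finite-dimensional metrizable space $Y$ with $\dim H^*(Y)<\infty$. Then $\dim H^*(Y^P)\leq\dim H^*(Y)$. If $P$ is elementary abelian, the following are equivalent:
\begin{enumerate}
\item $\dim H^*(Y^P)=\dim H^*(Y)$.
\item The map $H^*_P(Y)\to H^*(Y)$ is surjective.
\end{enumerate}
If they hold, then $H_P^*(Y)\to H^*_P(Y^P)$ is injective.
\end{prop}

An action satisfying (1) and (2) is called equivariantly formal. Our space is
\[
M_n=\Gamma_n\backslash\bigl(X\times\GL_n(\CC)\bigr),
\]
where $\Gamma_n$ acts on the second factor by left multiplication, so that the action on the product is free and proper. The group $\U(n)$ acts on $M_n$ by right multiplication. Its Borel construction is a model for $B\Gamma_n$, and the projection to $B\U(n)$ classifies the flat bundle of the standard representation.

In particular, $M_n$ is homotopy equivalent to the frame bundle of this flat bundle. As $M_n$ is finite-dimensional, it follows that $H^*(M_n;\ZZ)$ is finitely generated. Let $A_n=\mu_\ell^n\subset \U(n)$ be the group of diagonal matrices of order dividing $\ell$.

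\begin{prop}\label{prop:free}
If $H^*(\Gamma_n)$ is free over $\FF_\ell[c_1,\ldots,c_n]$, then the $A_n$-action on $M_n$ is equivariantly formal.
\end{prop}
\begin{proof}
The Eilenberg--Moore spectral sequence of $M_n\to B\Gamma_n\to B\U(n)$ is then concentrated in $\operatorname{Tor}_0$. Hence $H^*_{\U(n)}(M_n)\to H^*(M_n)$ is surjective, and this map factors through $H^*_{A_n}(M_n)$.
\end{proof}

\section{Counterexamples to Quillen's conjecture}

By Proposition \ref{prop:free}, it is enough to prove the following.

\begin{thm}\label{thm:main}
In the cases $(1)$--$(3)$ of the introduction, the $A_n$-action on $M_n$ is not equivariantly formal.
\end{thm}

\begin{rem}
That Quillen's conjecture forces detection on the diagonal subgroup was observed for $\ZZ[1/2]$ in \cite{HLS}. Lemma \ref{lem:detection} is a version of this observation which allows a nontrivial class group. The use of roots of unity of higher order in Section \ref{sec:small} goes back to \cite{Dwyer,Anton}. Hecke operators on the cohomology detected by finite subgroups were studied in \cite{Ash,TV}, and the computation in Proposition \ref{prop:hecke} is of the same kind. What we add is the comparison with cuspidal cohomology.
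\end{rem}

\subsection{The fixed point sets}\label{sec:fixed}

Let $P\subset\U(n)$ be a finite subgroup, and $Z(P)$ its centralizer in $\GL_n(\CC)$. We call a homomorphism $\varphi:P\to\Gamma_n$ \emph{admissible} if it is conjugate in $\GL_n(\CC)$ to the inclusion. We write $Z_\varphi$ for the centralizer of $\varphi(P)$ in $\Gamma_n$.

\begin{lem}\label{lem:fixed}
The set $M_n^P$ is a disjoint union of open and closed subsets $M_\varphi$, indexed by the $\Gamma_n$-conjugacy classes of admissible homomorphisms. The space $M_\varphi$ is homotopy equivalent to the total space of a flat principal $Z(P)$-bundle over $BZ_\varphi$.
\end{lem}
\begin{proof}
The class of $(x,g)$ is fixed by $P$ exactly if, for each $p\in P$, the element $\varphi(p)=gpg^{-1}$ lies in $\Gamma_n$ and fixes $x$. Since $\Gamma_n$ acts properly on $X$, the homomorphism $\varphi$ is locally constant in $(x,g)$. The points belonging to the conjugacy class of $\varphi$ form the space
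\[
M_\varphi=Z_\varphi\backslash\bigl(X^{\varphi(P)}\times gZ(P)\bigr),
\]
and $X^{\varphi(P)}$ is contractible.
\end{proof}

\begin{prop}\label{prop:count}
The set $M_n^{A_n}$ has $h^{n-1}$ components, each homotopy equivalent to a torus of dimension $n(r+1)$. In particular,
\[
\dim H^*(M_n^{A_n})=h^{n-1}\cdot 2^{n(r+1)}.
\]
\end{prop}
\begin{proof}
As $\Lambda$ contains $\zeta_\ell$ and $1/\ell$, an admissible homomorphism $\varphi:A_n\to\Gamma_n$ is the same as a decomposition $\Lambda^n=L_1\oplus\cdots\oplus L_n$ into projective modules of rank one. By Steinitz's theorem, the conjugacy classes correspond to the $n$-tuples in $\Pic\Lambda$ with trivial product.

We have $Z_\varphi=(\Lambda^\times)^n$ and $Z(A_n)=(\CC^\times)^n$. So $M_\varphi$ is homotopy equivalent to the $n$-th power of the homotopy quotient of $\CC^\times$ by $\Lambda^\times$. This quotient is aspherical. Its fundamental group is $\exp^{-1}(\Lambda^\times)\subset\CC$, which is free abelian of rank $r+1$.
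\end{proof}

\begin{lem}\label{lem:detection}
If the $A_m$-action on $M_m$ is equivariantly formal, then the restriction map $H^*(\Gamma_m)\to\prod_\varphi H^*(Z_\varphi)$ is injective, where $\varphi$ runs through the admissible homomorphisms $A_m\to\Gamma_m$.
\end{lem}
\begin{proof}
Let $T\subset\U(m)$ be the diagonal torus, and consider
\[
H^*(\Gamma_m)=H^*_{\U(m)}(M_m)\to H^*_T(M_m)\to H^*_{A_m}(M_m)\to\prod_\varphi H^*_{A_m}(M_\varphi).
\]
The first map is injective by the splitting principle. The second is injective because it is induced by a principal torus bundle whose Chern classes are divisible by $\ell$. The third is injective by Proposition \ref{prop:smith}.

The inclusion $M_\varphi\to M_m$ factors equivariantly through $Z_\varphi\backslash(X\times\GL_m(\CC))$, whose $\U(m)$-equivariant cohomology is $H^*(Z_\varphi)$. Hence the composition factors through $\prod_\varphi H^*(Z_\varphi)$.
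\end{proof}

\subsection{Reduction to small rank}\label{sec:reduction}

\begin{lem}\label{lem:reduction}
If the $A_n$-action on $M_n$ is equivariantly formal, then so is the $A_m$-action on $M_m$ for $1\leq m\leq n$.
\end{lem}
\begin{proof}
Let $P\subset A_n$ be the product of the last $n-m$ factors. The group $A_n$ preserves each piece $M_\varphi$ of $M_n^P$. Applying Proposition \ref{prop:smith} twice gives
\[
\dim H^*(M_n^{A_n})=\sum_\varphi\dim H^*(M_\varphi^{A_n})\leq\sum_\varphi\dim H^*(M_\varphi)\leq\dim H^*(M_n).
\]
By assumption the outer terms agree, so $\dim H^*(M_\varphi^{A_n})=\dim H^*(M_\varphi)$ for every $\varphi$.

Take for $\varphi$ the inclusion of $P$ into $\Gamma_n$. Then $M_\varphi\simeq M_m\times M_1^{n-m}$. The set $M_\varphi^{A_n}$ consists of the $h^{m-1}$ components for which $L_{m+1},\ldots,L_n$ are free. Thus
\[
\dim H^*(M_m)\cdot 2^{(n-m)(r+1)}=h^{m-1}\cdot 2^{n(r+1)},
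\]
and Proposition \ref{prop:count} gives the claim.
\end{proof}

It therefore suffices to prove Theorem \ref{thm:main} for the smallest value of $n$ in each case.

\subsection{Hecke operators}\label{sec:hecke}

\begin{prop}\label{prop:hecke}
Assume that the $A_m$-action on $M_m$ is equivariantly formal, and let $\mfp=\varpi\Lambda$ be a nonzero principal prime. Then $T_\mfp$ acts on $H^*(\Gamma_m)$ as multiplication by $m$. Every eigenvalue of $T_\mfp$ on $H^*(\Gamma_m;\CC)$ is an algebraic integer congruent to $m$ modulo $\ell$.
\end{prop}
\begin{proof}
Fix a decomposition $\Lambda^m=L_1\oplus\cdots\oplus L_m$, with corresponding homomorphism $\varphi$, and put $Z=Z_\varphi$. For $y\in H^*(\Gamma_m)$ the double coset formula reads
\[
\res_Z T_\mfp y=\sum_Q\tr_{Z_Q}^Z\res_{Z_Q}j_Q^*y.
\]
Here $Q$ runs through representatives of the $Z$-orbits of submodules with quotient $\Lambda/\mfp$, and $Z_Q=Z\cap\Gamma_Q$.

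Suppose some $a\in\varphi(A_m)$ does not stabilize $Q$. Since $Z$ is abelian and $a$ has order $\ell$, the group $Z$ contains $Z_Q\times\langle a\rangle$. Restriction from this group to $Z_Q$ is surjective in cohomology, and following it by the transfer is multiplication by $\ell$. So the transfer from $Z_Q$ vanishes, and $Q$ contributes nothing.

As $\ell\notin\mfp$, the group $A_m$ acts on the lines $L_i/\mfp L_i$ through distinct characters. Hence there are exactly $m$ submodules $Q$ stable under $\varphi(A_m)$, namely $L_1\oplus\cdots\oplus\varpi L_i\oplus\cdots\oplus L_m$. Each is stable under $Z$ and is $Z$-equivariantly isomorphic to $\Lambda^m$, so each contributes $\res_Z y$. Thus $T_\mfp y-my$ restricts to zero on every $Z_\varphi$, and it vanishes by Lemma \ref{lem:detection}.

The map $H^i(\Gamma_m;\ZZ)/\ell\to H^i(\Gamma_m)$ is injective and commutes with $T_\mfp$. Therefore $(T_\mfp-m)/\ell$ preserves the lattice $H^i(\Gamma_m;\ZZ)/\text{torsion}$, and its eigenvalues are algebraic integers.
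\end{proof}

Until the end of Section \ref{sec:every}, $K$ is a solvable Galois extension of $\QQ$. Let $H$ be its Hilbert class field, which is again solvable and Galois over $\QQ$.

Let $N$ be a squarefree multiple of $\ell$, and $f$ a newform of weight two on $\Gamma_0(N)$ with $a_p(f)=1$ for all $p\mid N$. Fix a prime $\lambda$ above $\ell$ in the ring of algebraic integers, and let
\[
\bar\rho_f:\Gal(\overline\QQ/\QQ)\to\GL_2(\overline\FF_\ell)
\]
be the associated semisimple representation. We recall its properties from \cite[Theorem 3.1]{DDT}. It is unramified at $p\nmid N$, where a Frobenius element has trace $a_p(f)$ and determinant $p$. Inertia at a prime $p\neq\ell$ acts unipotently. The restriction to inertia at $\ell$ has semisimplification $1\oplus\omega$, where $\omega$ is the mod $\ell$ cyclotomic character.

If $\bar\rho_f$ is reducible, then its two characters are unramified outside $\ell$, so they are determined by their restrictions to inertia at $\ell$. In this case $\bar\rho_f=1\oplus\omega$, and
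\begin{equation}\label{eq:eis}
a_p(f)\equiv 1+p\pmod\lambda\qquad\text{for all }p\nmid N.
\end{equation}

\begin{prop}\label{prop:galois}
Let $\Lambda=\OO_K[1/N]$. If the $A_2$-action on $M_2$ is equivariantly formal, then $\bar\rho_f$ factors through $\Gal(H/\QQ)$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:bc}, the base change $\pi$ of $f$ to $K$ is $S$-Steinberg. Let $p\nmid N$ split completely in $H$. A prime $\mfp$ of $K$ above $p$ is then principal of norm $p$, and $a_\mfp(\pi)=a_p(f)$. Propositions \ref{prop:cusp} and \ref{prop:hecke} give $a_p(f)\equiv 2\pmod\lambda$. Also $p\equiv 1\pmod\ell$, because $\zeta_\ell\in K$.

By Chebotarev's theorem, all elements of $\bar\rho_f(\Gal(\overline\QQ/H))$ thus have trace $2$ and determinant $1$. This group is therefore a normal $\ell$-subgroup of the image of $\bar\rho_f$, and such a subgroup is trivial in a semisimple representation.
\end{proof}

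\subsection{The primes $\ell=11$ and $\ell\geq17$}\label{sec:large}

These are the primes for which $X_0(\ell)$ has positive genus. The Atkin--Lehner involution $w$ fixes the point $i/\sqrt\ell$, so by the Riemann--Hurwitz formula $X_0(\ell)/w$ has smaller genus than $X_0(\ell)$. Hence there is a newform $f$ of weight two and level $\ell$ with $wf=-f$, that is, with $a_\ell(f)=1$. Since $\Gal(H/\QQ)$ is solvable, case (1) of Theorem \ref{thm:main} follows from Proposition \ref{prop:galois} and the following well-known fact.

\begin{lem}
The image of $\bar\rho_f$ is not solvable.
\end{lem}
\begin{proof}
In the Hecke algebra of level $\ell$, the ideal generated by $1+w$ and the elements $1+p-T_p$, $p\neq\ell$, has index equal to the numerator of $(\ell-1)/12$ \cite[Proposition II.9.7]{Mazur}. This number is prime to $\ell$. Hence \eqref{eq:eis} is impossible, and $\bar\rho_f$ is irreducible.

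By Dickson's theorem, the projective image of $\bar\rho_f$ either contains a conjugate of $\PSL_2(\FF_\ell)$, or is dihedral of order prime to $\ell$, or is tetrahedral, octahedral or icosahedral. The image of inertia at $\ell$ contains an element of order $\ell-1\geq10$, which rules out the last three groups. In the dihedral case the image of inertia would be cyclic of order $\ell-1$, and so would lie in the cyclic subgroup of index two. This subgroup would define a quadratic field unramified at every finite prime, which does not exist.
\end{proof}

\begin{ex}
Let $\Lambda=\ZZ[\zeta_{11},1/11]$, so that $h=1$ and $r=5$. The newform of level $11$ has $a_{23}=-1$. For a prime $\mfp$ above $23$, the operator $T_\mfp$ thus has the eigenvalue $-1$ on $H^*(\Gamma_2;\CC)$, whereas Quillen's conjecture would force all eigenvalues to be congruent to $2$ modulo $11$.
\end{ex}

\subsection{Rank two at an arbitrary prime}\label{sec:every}

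Let $t$ be a positive integer. We take it to be an odd multiple of $\ell$ if $\ell$ is odd, and congruent to $2$ modulo $6$ if $\ell=2$. By Dirichlet's theorem there are infinitely many such $t$ for which $p=1+432t$ is a prime that is unramified in $K$. Consider the elliptic curve
\[
E:\quad y^2+xy=x^3+t.
\]
Its Weierstrass invariants are $c_4=1$ and $c_6=1-2p$, and its discriminant is $-tp$. So $E$ is semistable, and its conductor $N$ is the product of the primes dividing $tp$. In particular $\ell\mid N$.

Modulo a prime dividing $t$, the curve has a node with tangents $y=0$ and $y=-x$. Modulo $p$, the number $-c_6\equiv-1$ is a square, as $p\equiv1\pmod 4$. Thus the reduction is split multiplicative at all bad primes. The newform $f$ attached to $E$ by \cite{BCDT} therefore satisfies $a_q(f)=1$ for all primes $q\mid N$.

If $\ell$ is odd, then $E$ has good reduction at $2$ and $|E(\FF_2)|=4$. If $\ell=2$, then $E$ has good reduction at $3$ and $|E(\FF_3)|=3$. In both cases \eqref{eq:eis} fails, so $\bar\rho_f=E[\ell]\otimes\overline\FF_\ell$ is irreducible. The discriminant has valuation one at $p$, so Tate's uniformization shows that $E[\ell]$ is ramified at $p$. But $p$ is unramified in $H$. Hence $\bar\rho_f$ does not factor through $\Gal(H/\QQ)$, and Proposition \ref{prop:galois} proves case (2) of Theorem \ref{thm:main}.

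\subsection{The primes $3$, $5$, $7$ and $13$}\label{sec:small}

Now let $\ell$ be one of these four primes, and $\Lambda=\ZZ[\zeta_\ell,1/\ell]$. We have $r=(\ell-1)/2$. The fields of $3$rd, $5$th, $7$th, $13$th, $25$th and $27$th roots of unity have class number one, while the field of $49$th roots of unity does not \cite{MM}. In particular $h=1$.

For $k\geq1$, let $\xi$ be a primitive $\ell^k$-th root of unity. Put $K'=\QQ(\xi)$, $\Lambda'=\Lambda[\xi]$ and $e=[K':K]=\ell^{k-1}$. The prime of $K'$ above $\ell$ is principal, so $\Pic\Lambda'$ is the class group of $K'$. The number $s=er$ is both the number of complex places of $K'$ and the rank of $\Lambda'^\times$. For any subfield of $K'$, the letter $S$ will denote the set of infinite places together with the unique place $\mfl$ above $\ell$.

\begin{prop}\label{prop:small}
Let $n=me$, and assume that the $A_n$-action on $M_n$ is equivariantly formal. If $m=1$, then $K'$ has class number one. If $m\geq2$, then $\PGL_m(\Ade_{K'})$ has no $S$-Steinberg representation.
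\end{prop}
\begin{proof}
Let $P\subset\U(n)$ be generated by a diagonal matrix whose entries are the $e$ conjugates of $\xi$ over $K$, each repeated $m$ times. Then $Z(P)=\GL_m(\CC)^e$.

A projective $\Lambda'$-module $Q$ of rank $m$ is free of rank $n$ over $\Lambda$. Multiplication by $\xi$ defines an admissible homomorphism $\varphi_Q:P\to\Gamma_n$ with centralizer $\Aut_{\Lambda'}(Q)$. Non-isomorphic modules give non-conjugate homomorphisms.

The rational Chern classes of flat bundles vanish. By Lemma \ref{lem:fixed} we thus have $b(M_{\varphi_Q})=2^n\, b(\Aut_{\Lambda'}Q)$. The integral cohomology of $M_{\varphi_Q}$ is finitely generated, so this number is at most $\dim H^*(M_{\varphi_Q})$. Propositions \ref{prop:smith} and \ref{prop:count} now give
\[
2^n\sum_Q b(\Aut_{\Lambda'}Q)\leq\dim H^*(M_n^P)\leq\dim H^*(M_n)=2^{n(r+1)}.
\]
As $nr=ms$, this means $\sum_Q b(\Aut_{\Lambda'}Q)\leq 2^{ms}$.

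For $m=1$, each ideal class contributes $2^s$ to the sum, so there is only one. For $m\geq2$, an $S$-Steinberg representation would give $b(\GL_m(\Lambda'))\geq2^s+2^{ms}$ by Proposition \ref{prop:cusp}, which is too large.
\end{proof}

To obtain such representations we use totally definite quaternion algebras $B$ over totally real fields $F$. By the Jacquet--Langlands correspondence \cite{JL}, an infinite-dimensional automorphic representation of $B^\times/F^\times$ that is trivial at the infinite places transfers to a cuspidal representation of $\PGL_2(\Ade_F)$ of parallel weight two. The local components at the places where $B$ splits are unchanged. At a finite place where $B$ ramifies, the trivial representation transfers to the Steinberg representation.

We fix a maximal order of $B$. We denote by $Y$ the finite double coset space $B^\times\backslash\widehat B^\times/\widehat F^\times\widehat\OO^\times$, where $\widehat\OO$ is the completion of this order.

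\subsubsection{$\ell=7$} Take $k=2$ and $m=1$. The class number of $K'$ is not one, so the action is not equivariantly formal for $n=7$. In this case only the obstruction of \cite{Dwyer,Anton} is used.

\subsubsection{$\ell=13$} Let $F$ be the maximal real subfield of $K$, which has degree six. Let $B$ be ramified exactly at the six infinite places. Replacing the level at $\mfl$ by an Iwahori subgroup, we get a double coset space $Y_0$ with a map $Y_0\to Y$. Each fiber of this map is the set of orbits of a finite subgroup of $B^\times/F^\times$ on the $14$ points of $\mathbb P^1(\FF_{13})$.

If $x\in B^\times$ had order $7$ modulo $F^\times$, then $F$ would contain $\operatorname{trd}(x)^2/\operatorname{nrd}(x)=2+\eta+\eta^{-1}$ for a primitive seventh root of unity $\eta$. This is not the case. So none of these finite groups acts transitively, and $|Y_0|\geq2|Y|$.

Decompose the space of functions on $Y_0$ according to automorphic representations. An unramified representation of $\PGL_2(F_\mfl)$ has at most a two-dimensional space of Iwahori-fixed vectors, and for the trivial representation this space is one-dimensional. So the representations unramified at $\mfl$ account for at most $2|Y|-1$ dimensions. Hence some representation occurs whose component at $\mfl$ is an unramified twist of the Steinberg representation. Let $\pi$ be its transfer to $\PGL_2(\Ade_F)$.

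By Lemma \ref{lem:bc}, $\pi$ has no self-twists, so its adjoint lift to $\PGL_3(\Ade_F)$ is cuspidal \cite{GJ}. The adjoint lift is insensitive to twists, so its component at $\mfl$ is the Steinberg representation. At the infinite places its parameter restricts to $(z/\bar z)\oplus1\oplus(\bar z/z)$. It is thus $S$-Steinberg, and so is its base change to $K$. Proposition \ref{prop:small} with $k=1$ and $m=3$ settles $n=3$.

\subsubsection{$\ell=3$ and $\ell=5$} Take $\ell^k=27$, respectively $\ell^k=25$. Let $F\subset K'$ be the totally real subfield of degree $d=9$, respectively $d=5$. (Hilbert modular forms over these two fields were computed for another purpose in \cite{DGV}.) By the conductor-discriminant formula, the discriminant of $F$ is $D=3^{22}$, respectively $D=5^8$. Since $K'$ has class number one and $K'/F$ is totally ramified at $\mfl$, the narrow class number of $F$ is one.

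As $d$ is odd, there is a quaternion algebra $B$ ramified exactly at $\mfl$ and the infinite places. Eichler's mass formula \cite[Chapter 26]{Voight} and the functional equation of $\zeta_F$ give
\[
|Y|\geq2^{1-d}(\ell-1)\,|\zeta_F(-1)|>\frac{2^{1-d}(\ell-1)D^{3/2}}{20^d},
\]
where we used that $|\zeta_F(-1)|=D^{3/2}\zeta_F(2)/(2\pi^2)^d$. The right-hand side exceeds $84$, respectively $19$.

The group $B_\mfl^\times$ acts on $Y$ through a quotient of order at most two. So the invariant functions form a space of dimension at least $|Y|/2>1$. The only one-dimensional automorphic representation occurring in this space is the trivial one, because the narrow class number is one. Hence an infinite-dimensional representation occurs that is trivial at $\mfl$. Its transfer to $\PGL_2(\Ade_F)$ is $S$-Steinberg, and so is the base change to $K'$.

Proposition \ref{prop:small} with $m=2$ now settles $n=18$ for $\ell=3$ and $n=10$ for $\ell=5$. By Lemma \ref{lem:reduction}, this completes the proof of Theorem \ref{thm:main}.

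\begin{rem}\label{rem:open}
For $\Lambda=\ZZ[\zeta_\ell,1/\ell]$ with $\ell$ odd, the cases of Quillen's conjecture decided neither here nor in \cite{Anton} are
\[
\ell=3,\ 3\leq n\leq17;\qquad \ell=5,\ 2\leq n\leq9;\qquad \ell=7,\ 2\leq n\leq6;\qquad \ell=13,\ n=2.
\]
For $\ZZ[1/2]$ we do not improve on \cite{HL}.
\end{rem}

\end{document}
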